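\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}

\title{A regular hexagon disproves Atiyah's Minkowski space conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Liu recently disproved Atiyah's Minkowski space conjecture for every
$n\ge3$, using interval arithmetic to locate a zero of a determinant.
We give a short exact proof. Two stars pass symmetrically on either side
of a third star at rest. At suitable observation times, the six observed
directions are the sixth roots of unity, and Atiyah's polynomials satisfy
$\beta_1+\beta_2=2\beta_3$. The example has all the nondegeneracy
properties of Liu's, and adding stars at rest extends it to every $n$.
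We also settle a question left open by Liu: for every $n\ge3$ there is a
counterexample in which all $n(n-1)$ observed directions are distinct.
\end{abstract}

\maketitle

\section{Introduction}

Take $n$ pairwise disjoint worldlines $\xi_1,\dots,\xi_n$ in Minkowski
space $\M^{3,1}$, and mark an event $x_j$ on each $\xi_j$. For $k\ne j$,
the observer at $x_j$ sees $\xi_k$ at the point where it meets the past
light cone of $x_j$. This \emph{retarded intersection} gives a direction
$u_{jk}$ in the celestial sphere. Identify all the celestial spheres with
one copy of $\C\cup\{\infty\}$ by parallel translation and stereographic
projection, and put
\[
  \beta_j(z)=\prod_{k\ne j}(z-u_{jk}),\qquad j=1,\dots,n,
\]
omitting any factor with $u_{jk}=\infty$. We call the $u_{jk}$ the
\emph{roots}. Atiyah introduced this construction in \cite[\S6]{A01}.
His Minkowski space conjecture \cite[Conjecture~1.6.1]{A10} states that
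$\beta_1,\dots,\beta_n$ are always linearly independent over $\C$.

\subsection*{Previous results}
The conjecture holds for $n=2$, and Atiyah posed the case $n=3$ as a
challenge \cite[\S1.6]{A10}. He noted there that the counterexample
proposed in \cite{A01} requires motion faster than light. When all the
stars are at rest, the statement is Atiyah's Euclidean conjecture, which
Atiyah proved for $n=3$ and Eastwood and Norbury \cite{EN} proved for
$n=4$.

In August 2026, Liu \cite[Theorems~1.2 and~1.3]{Liu} disproved the
Minkowski conjecture for every $n\ge3$, using timelike straight lines in
$\M^{2,1}\subset\M^{3,1}$. To our knowledge this is the only earlier
disproof. For $n=3$, Liu varies the time offset of the third line and
expresses the coefficient determinant in terms of six square roots.
Interval arithmetic then certifies a sign change, a bound on the
derivative, and fifteen inequalities that separate the roots. A further
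construction with null translations treats $n>3$. It produces repeated
roots, and Liu leaves open whether counterexamples with pairwise distinct
roots exist for every $n$ \cite[\S7.3]{Liu}.

\subsection*{What is new}
By a \emph{configuration} we mean a finite list of pairwise disjoint,
complete, future-directed timelike affine lines in
$\M^{2,1}\subset\M^{3,1}$, each with a marked event. In a configuration
every ordered pair has a unique retarded intersection
(Section~\ref{sec:example}). Our main contribution is a new and much
shorter proof of Liu's result, which we state as follows.

\begin{theorem}\label{thm:main}
\textup{(a)} For every $n\ge3$ there is a configuration of $n$ lines
whose polynomials $\beta_1,\dots,\beta_n$ are linearly dependent.

\textup{(b)} There is an explicit family of configurations of three
lines, in which only the time offset $T\in\R$ of the third marked line
varies, whose polynomials are dependent for exactly one value $T_*$.
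At $T_*$:
\begin{enumerate}
\item[(i)] the determinant of the real coefficient matrix $M(T)$ has a
simple zero;
\item[(ii)] the six roots are pairwise distinct;
\item[(iii)] the matrix $M(T_*)$ has rank exactly two.
\end{enumerate}
The path $M(T)$ meets the smooth rank-two stratum of
$\{\det=0\}\subset M_3(\R)$ transversely.
\end{theorem}

Liu states (b) for one particular family, with $T_*$ unique in the
interval $[0.82950,0.82951]$. We do not recompute that example. We replace
it by a symmetric one, for which $T_*=4$ and uniqueness holds on all of
$\R$. The proof, in Sections~\ref{sec:example} and~\ref{sec:family}, uses
no numerical approximation and no result of \cite{Liu}. Two ideas are
taken from \cite{Liu}: varying one time offset, and passing to larger $n$
by giving the first three polynomials a common factor.

The second theorem is new and answers Liu's question. It is not needed
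for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:distinct}
For every $n\ge3$ there is a configuration of $n$ lines whose $n(n-1)$
roots are pairwise distinct and whose polynomials span a space of
dimension exactly $n-1$.
\end{theorem}

\subsection*{The idea}
Represent a quadratic with roots on the unit circle by the chord joining
its roots. Three quadratics are dependent when their chords lie on
concurrent or parallel lines; compare \cite[\S1.3]{A10}. Let two stars
pass a star at rest, symmetrically under the half-turn about it. The two
moving observers then have parallel chords. The chord of the observer at
rest is a diameter, which rotates through the angle $\pi$ as the stars go
by. That observer only has to wait until this diameter is parallel to the
other two chords.

\section{The counterexample}\label{sec:example}

Write $\M^{2,1}=\R\times\C$, with the speed of light equal to $1$.
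A complete timelike line is the graph $\{(t,p(t)):t\in\R\}$ of an affine
map $p\colon\R\to\C$ of speed $|p'|<1$, directed by increasing $t$.
We call $p$ a \emph{star}. A configuration thus consists of stars $p_j$
that never collide, together with observation times $t_j$. Its marked
events are $x_j=(t_j,p_j(t_j))$.

The past light cone of $x_j$ meets star $k$ at time $r$ exactly when
\begin{equation}\label{eq:cone}
  r+|p_k(r)-p_j(t_j)|=t_j .
\end{equation}
The left side is continuous in $r$, and its difference quotients are at
least $1-|p_k'|>0$. So there is exactly one solution $r$. It satisfies
$r<t_j$, because the stars do not collide. Stereographic projection from
the pole is the identity on the equator $\{|u|=1\}$ of the celestial
sphere. Putting $\tau=t_j-r$, we find that the root $u_{jk}$ is
characterized by
\begin{equation}\label{eq:root}
  p_k(t_j-\tau)-p_j(t_j)=\tau\,u_{jk},\qquad \tau>0,\quad |u_{jk}|=1 .
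\end{equation}
In particular, a star at rest is seen in the direction of its actual
position.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Take the stars
\begin{equation}\label{eq:stars}
  p_1(t)=1-\tfrac{\sqrt3}{2}\,it,\qquad p_2(t)=-p_1(t),\qquad
  p_3(t)=0,\qquad p_k(t)=k\quad(4\le k\le n).
\end{equation}
Let $t_3=4$, and let $t_j=0$ for $j\ne3$. All speeds are less than $1$.
The stars never collide, since their real parts are distinct constants.

Let $\zeta=e^{i\pi/3}=(1+i\sqrt3)/2$. Then
\[
  p_1(0-4)-p_2(0)=2+2i\sqrt3=4\zeta,\qquad
  p_1(4-2)-p_3(4)=1-i\sqrt3=2\zeta^{-1}.
\]
By \eqref{eq:root}, $u_{21}=\zeta$ and $u_{31}=\zeta^{-1}$. Negating both
equations gives $u_{12}=-\zeta$ and $u_{32}=-\zeta^{-1}$. Observers
$1,2,3$ are located at $1,-1,0$, and the stars numbered $3$ and above are
at rest. Hence $u_{13}=-1$, $u_{23}=1$, and $u_{jk}=1$ for $j\le3<k$.
Since $\zeta^{-2}=-\zeta$, we obtain
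\begin{align*}
  \beta_1&=(z+1)(z+\zeta)\,(z-1)^{n-3},\\
  \beta_2&=(z-1)(z-\zeta)\,(z-1)^{n-3},\\
  \beta_3&=(z^2+\zeta)\,(z-1)^{n-3}.
\end{align*}
Therefore $\beta_1+\beta_2=2\beta_3$.
\end{proof}

\section{Nondegeneracy}\label{sec:family}

We first define the real coefficient matrix. For $\alpha\in\R$ put
\[
  \ell_\alpha=X\sin\tfrac\alpha2-Y\cos\tfrac\alpha2 .
\]
The substitution $z=(X+iY)/(X-iY)$ gives
$(X-iY)(z-e^{i\alpha})=-2ie^{i\alpha/2}\ell_\alpha$. So, writing
$u_{jk}=e^{i\alpha_{jk}}$, this change of coordinate turns each $\beta_j$
into a nonzero multiple of the real binary form
\[
  F_j=\prod_{k\ne j}\ell_{\alpha_{jk}}.
\]
The \emph{real coefficient matrix} $M$ has as its rows the coefficients of
$F_1,\dots,F_n$ in the basis $X^{n-1},X^{n-2}Y,\dots,Y^{n-1}$. Its rank is
the dimension of the span of the $\beta_j$. This is the real coordinate
used in \cite{Liu}. Another smooth normalization of the linear factors
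multiplies $\det M$ by a nowhere vanishing smooth function, and so does
not affect whether a zero is simple.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Take the first three stars in \eqref{eq:stars}, with $t_1=t_2=0$ and
$t_3=T$. Thus the third line is $t\mapsto(T+t,0)$, marked at $t=0$.
The roots seen by observers $1$ and $2$ do not depend on $T$.
By \eqref{eq:cone}, observer $3$ sees $u_{31}=e^{i\theta}$ and
$u_{32}=-e^{i\theta}$, where
\[
  T=r+\sqrt{1+\tfrac34r^2},\qquad
  \theta=\arg p_1(r)=-\arctan\bigl(\tfrac{\sqrt3}{2}r\bigr).
\]
We have $dT/dr>1-\sqrt3/2>0$ and $d\theta/dr<0$. So $T\mapsto\theta$ is a
diffeomorphism of $\R$ onto $(-\pi/2,\pi/2)$. It sends $T=4$ to
$\theta=-\pi/3$.

Put $c=\cos(\pi/6)$ and $s=\sin(\pi/6)$. The three forms are
\begin{equation}\label{eq:forms}
\begin{aligned}
  F_1&=\ell_\pi\,\ell_{\pi+\pi/3}=cX^2+sXY,\\
  F_2&=\ell_0\,\ell_{\pi/3}=-sXY+cY^2,\\
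  F_3&=\ell_\theta\,\ell_{\pi+\theta}
      =\tfrac12(X^2-Y^2)\sin\theta-XY\cos\theta .
\end{aligned}
\end{equation}
Hence
\begin{equation}\label{eq:det}
  \det M(T)=\det\begin{pmatrix}
     c&s&0\\ 0&-s&c\\
     \tfrac12\sin\theta&-\cos\theta&-\tfrac12\sin\theta
  \end{pmatrix}
  =c\,(c\cos\theta+s\sin\theta)
  =c\cos\bigl(\theta-\tfrac\pi6\bigr).
\end{equation}
On $(-\pi/2,\pi/2)$ this function vanishes only at $\theta=-\pi/3$, and
that zero is simple. So $T_*=4$ is the only parameter giving dependence,
and (i) holds. The roots at $T_*$ are $\pm1,\pm\zeta,\pm\zeta^{-1}$, the
six sixth roots of unity, which gives (ii). The first two rows of $M$ are
independent, which gives (iii).

Finally, (i) says that the differential of $\det$ at $M(4)$ is nonzero on
$M'(4)$. So $\{\det=0\}$ is a smooth hypersurface near the rank-two matrix
$M(4)$, and the path is transverse to it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

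\begin{remark}[Arbitrarily small speeds]
Any speed $\sin\varphi$ with $0<\varphi<\pi/2$ can replace $\sqrt3/2$.
Indeed, let $p_1(t)=1-it\sin\varphi$ and $p_2=-p_1$. For
$\tau=2/\cos\varphi$ we have $p_1(-\tau)-p_2(0)=\tau e^{i\varphi}$, so
$u_{21}=e^{i\varphi}$. The same computation, with $c=\cos(\varphi/2)$ and
$s=\sin(\varphi/2)$, gives $\det M=c\cos(\theta-\varphi/2)$. This has a
simple zero at $\theta=(\varphi-\pi)/2$. The roots
$\pm e^{i\theta},\pm1,\pm e^{i\varphi}$ are distinct there, because
$-\pi/2<\theta<0<\varphi<\pi/2$. The stars $p_k=k$ contribute a common
factor as before. So the conjecture fails for every $n\ge3$ with only two
stars moving, as slowly as we please.
\end{remark}

\begin{remark}[The normalized determinant and the case $n=2$]
The normalized determinant of \cite{AS} is the coefficient determinant
divided by a product that is nonzero when $u_{jk}\ne u_{kj}$ for all
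$j\ne k$. This condition holds in every configuration
\cite[Lemma~2.2]{Liu}, for the following short reason. Suppose that
$u_{jk}=u_{kj}=u$, and put $w=(-1,u)\in\R\times\C$. Then
$x_j+\tau w\in\xi_k$ and $x_k+\sigma w\in\xi_j$ for some $\tau,\sigma>0$.
The point $(\sigma x_j+\tau x_k+\sigma\tau w)/(\sigma+\tau)$ then lies on
both lines, a contradiction. So independence holds for $n=2$, and the
normalized determinant is defined and vanishes on all our
counterexamples, as in \cite[Corollaries~7.2 and~7.3]{Liu}.
\end{remark}

\section{Distinct roots for every $n$}\label{sec:distinct}

We now add stars at rest one at a time, each far away in a generic
direction. Sending a point to infinity to recover the determinant of the
remaining points is a familiar device; compare the cluster decomposition
in \cite[\S1.7]{A10}.

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
We use configurations in which $p_1,p_2,p_3$ are as in \eqref{eq:stars},
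all further stars are at rest, $t_3=T$, and $t_j=0$ for $j\ne3$.
Observer $j$ is located at $P_j=p_j(0)$, and these points are distinct.
The only roots that depend on $T$ are $u_{31}=e^{i\theta}$ and
$u_{32}=-e^{i\theta}$. We take $\theta\in(-\pi/2,\pi/2)$ as the parameter.
By the last line of \eqref{eq:forms},
\[
  \det M=a\cos\theta+b\sin\theta
\]
for some real constants $a,b$. We show by induction on $n$ that the stars
can be chosen so that
\begin{equation}\label{eq:claim}
  b\ne0,\quad\text{and all the roots are distinct at }
  \theta_*=-\arctan(a/b).
\end{equation}
This suffices. At $\theta_*$ the determinant vanishes, and its derivative
is $b/\cos\theta_*\ne0$. That derivative is a linear combination of the
$(n-1)\times(n-1)$ minors of $M$, so $M$ has rank exactly $n-1$ there.

For $n=3$, \eqref{eq:claim} was proved in Section~\ref{sec:family}.
Assume it for $n$ stars, and let $U$ be the set of their roots at
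$\theta_*$. Put $V=p_1'=-p_2'$, so that $V$ is purely imaginary and
$0<|V|<1$. Choose $\omega\in\C$ with $|\omega|=1$ that is not a real
multiple of any of the finitely many nonzero numbers
\[
  V,\qquad P_j-P_k\quad(j\ne k),\qquad u,\ u+V,\ u-V\quad(u\in U).
\]
Add a star at rest at $R\omega$, and let $R\to+\infty$. Each old star has
constant real part, and $\operatorname{Re}\omega\ne0$. So there is no
collision when $R$ is large.

\smallskip
\emph{The new roots.} They do not depend on $\theta$, and they are of
three kinds.
\begin{itemize}
\item For $j\le n$, the root $u_{j,n+1}$ is the direction of
$R\omega-P_j$, and it tends to $\omega$. These $n$ roots are distinct for
large $R$, because $R\omega$ then lies on no line through two of the
points $P_j$.

\item For $3\le j\le n$ we have $u_{n+1,j}=-u_{j,n+1}$. So these roots are
also distinct for large $R$, and they tend to $-\omega$.

\item By \eqref{eq:root}, $u_{n+1,1}+V$ is a positive multiple of
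$P_1-R\omega$, and $u_{n+1,2}-V$ is a positive multiple of $P_2-R\omega$.
Since $|V|<1$, the maps $u\mapsto(u\pm V)/|u\pm V|$ are homeomorphisms of
the unit circle. So these two roots tend to points $w_1,w_2$ for which
$w_1+V$ and $w_2-V$ are positive multiples of $-\omega$.
\end{itemize}
The four limits $\omega,-\omega,w_1,w_2$ are distinct, because
\[
  \operatorname{Im}(w_2/\omega)=-\operatorname{Im}(w_1/\omega)
  =\operatorname{Im}(V/\omega)\ne0 .
\]
None of them lies in $U$, by the choice of $\omega$. Hence all the roots
of the enlarged configuration are distinct whenever $R$ is large enough
and $\theta$ is close enough to $\theta_*$.

\smallskip
\emph{The new determinant.} Choose the arguments of the new roots so that
they converge. The $n+1$ real forms then converge to
\[
  \ell F_1,\ \dots,\ \ell F_n,\ G .
\]
Here $F_1,\dots,F_n$ are the old forms, $\ell$ is a linear factor for
$\omega$, and $G$ is a product of linear factors for $-\omega,w_1,w_2$.
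Both $\ell$ and $G$ are independent of $\theta$, and $\ell$ does not
divide $G$.

Consequently, if $H_1,\dots,H_n$ is a basis of the forms of degree $n-1$,
then $\ell H_1,\dots,\ell H_n,G$ is a basis of the forms of degree $n$.
The alternating multilinear function $\det(\ell H_1,\dots,\ell H_n,G)$
therefore equals $K\det(H_1,\dots,H_n)$ for a constant $K\ne0$. So the
new determinant $a_R\cos\theta+b_R\sin\theta$ satisfies
\[
  (a_R,b_R)\longrightarrow K\,(a,b).
\]
Thus $b_R\ne0$ for large $R$, and $-\arctan(a_R/b_R)\to\theta_*$. Together
with the separation of the roots above, this proves \eqref{eq:claim} for
$n+1$ stars when $R$ is large.
\end{proof}

As in \cite{Liu}, our observations are not simultaneous, and Atiyah's
conjecture does not require them to be. The examples do not decide the
variant with simultaneous observations, or the Euclidean and hyperbolic
conjectures.

\end{document}
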